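# An elementary proof that non-degenerate algebras of skew type are noetherian and PI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova, Jespers and Okniński proved that the algebra of a left and right non-degenerate monoid of skew type is left and right noetherian and satisfies a polynomial identity. Their proof rests on Gromov's polynomial growth theorem, the structure theory of linear semigroups, and a noetherianity criterion of Okniński. We give a short, self-contained proof that uses none of these and needs weaker hypotheses. The main point is that suitable powers commute, because conjugation permutes the vertices of a polytope.

## 1. Introduction

Let $K$ be a field and $X$ a set with $n\ge1$ elements. A monoid generated by $X$ is *of skew type* if it is defined by $\binom n2$ relations $xy=zw$, with $x\ne y$ and $z\ne w$, in which every word $xy$ with $x\ne y$ occurs exactly once. It is *right non-degenerate* if for all distinct $x,z\in X$ there is a relation $xy=zw$. It is *left non-degenerate* if there is such a relation for all distinct $y,w\in X$.

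**Theorem A** ([GJO, Theorem 5.2]). *If $S$ is a left and right non-degenerate monoid of skew type, then $K[S]$ is a left and right noetherian PI algebra.*

### Previous work

The proof in [GJO] first establishes polynomial growth and the ascending chain condition on one-sided ideals of $S$. It then builds an ideal chain whose factors are nilpotent or are orders in Brandt semigroups, and applies Okniński's criterion [O] to obtain noetherianity. The PI property comes from a separate theorem, whose proof uses linear semigroups over division rings and the growth theorems of Grigorchuk and Gromov. See also the monograph [JO].

Jespers, Okniński and Van Campenhout [JOV] removed the assumption that the relations are square-free. Jespers and Van Campenhout [JV] went on to show that these algebras are finite modules over commutative subalgebras.

When the relations come from a solution of the Yang–Baxter equation, more direct arguments are available [JKV, CJKV]. They embed $S$ in a semidirect product with $\mathrm{Sym}(X)$. This embedding depends on the Yang–Baxter equation, so they do not give Theorem A.

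### What is new

We give an elementary proof of the following statement, which contains Theorem A.

**Theorem B.** *Let $S$ be a monoid generated by a finite set $X$ and defined by length-preserving relations. Suppose that for each $x\in X$ there are permutations $\lambda_x,\rho_x$ of $X$ such that*
$$xy\in\lambda_x(y)S\quad\text{and}\quad yx\in S\rho_x(y)\qquad\text{for all }y\in X.$$
*Then $K[S]$ is a left and right noetherian PI algebra.*

To deduce Theorem A, put $\lambda_x(x)=x$, and put $\lambda_x(y)=z$ when $xy=zw$ is a relation. Right non-degeneracy says that $\lambda_x$ is onto, hence bijective. Define $\rho_x$ symmetrically.

Theorem B assumes nothing about the number of relations, square-freeness, involutivity or the Yang–Baxter equation. I have not seen it stated in this generality, but the main contribution is the proof. It needs no growth estimates, linear semigroups, Brandt semigroups or rings of quotients, and it gives the noetherian and PI properties together.

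Besides König's lemma, Hilbert's basis theorem and basic facts on lattices and polytopes, we use two textbook results.

* **Ore's theorem.** A cancellative monoid $H$ in which any two elements have a common right multiple embeds in a group $G=HH^{-1}$. Homomorphisms from $H$ to groups extend to $G$.
* **An algebra that is a finitely generated left module over a commutative subalgebra $B$ is PI.** Indeed, its opposite algebra is a quotient of a subalgebra of a matrix algebra over $B$.

Some ingredients come from [GJO]: the ideals $I_i$ (Theorem 4.5 there), the statements of Lemmas 1 and 2 (essentially Proposition 4.7 and Lemma 4.6), and the congruence in Lemma 6 (a local form of the one in Section 6). Observation (3) below is standard in the theory of noetherian semigroup algebras [JO]. All of these are proved here.

**Plan.** We find a finite set $E\subseteq S$ such that, for each $N$, the algebra $K[S]$ is a finite module over the subalgebra generated by the $e^N$, $e\in E$ (§§2–3). We then show that for suitable $N$ these elements commute after multiplication by a suitable element (§§4–5). The theorem follows quickly (§6).

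Throughout, $S$ is as in Theorem B, $n=|X|$, and $|s|$ is the length of $s$. "Power" means positive power. The hypotheses are left–right symmetric, so every statement about $S$ has a mirror image.

## 2. Divisibility

Write $a\le s$ if $s\in aS$, and put
$$D(s)=\{x\in X: x\le s\},\qquad d(s)=|D(s)|.$$
For each $a\in S$ choose a word $x_1\cdots x_m$ representing it, and let $\lambda_a=\lambda_{x_1}\cdots\lambda_{x_m}$. The hypothesis gives $\lambda_xD(s)\subseteq D(xs)$. Hence
$$D(a)\cup\lambda_aD(s)\subseteq D(as).\tag{1}$$

This has three consequences. First, $d(asb)\ge d(s)$. So the sets $I_i=\{s:d(s)\ge i\}$ are ideals, with $I_1=S\setminus\{1\}$ and $I_{n+1}=\emptyset$. We write $I_i^k$ for the ideal of products of $k$ elements of $I_i$.

Second, there is a cancellation rule:
$$\text{if } d(as)=d(s)\text{ and }D(ab)\subseteq D(as),\text{ then }D(b)\subseteq D(s).\tag{2}$$
Indeed, $\lambda_aD(b)\subseteq D(ab)\subseteq D(as)=\lambda_aD(s)$.

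Third, call $u$ *neutral* if $D(s)\subseteq D(us)$ for all $s$. Then $a^{n!}$ is neutral for every $a$, since $\lambda_a^{n!}$ is the identity.

Let $T$ be a monoid with an additive length function $T\to\mathbb N$ that vanishes only at $1$. Call $T$ a *Dickson monoid* if every infinite sequence $t_0,t_1,\dots$ in $T$ has indices $j<k$ with $t_k\in t_jT$, and also indices $j<k$ with $t_k\in Tt_j$.

In such a monoid every subset $Z$ has a finite subset $Z_0$ with $Z\subseteq Z_0T$ and $Z\subseteq TZ_0$. In particular, one-sided ideals are finitely generated. We also have:

> **(F)** If $W\subseteq T$ is a submonoid such that $w,wt\in W$ implies $t\in W$, then $W$ is finitely generated.

To see this, take $Z=W\setminus\{1\}$. Then $Z_0$ generates $W$, by induction on length.

**Lemma 1.** *$S$ is a Dickson monoid.*

*Proof.* By symmetry it suffices to find $j<k$ with $s_j\le s_k$ in a given sequence $s_0,s_1,\dots$. We use induction on $\max_j d(s_j)$. If this is $0$, all terms equal $1$. Otherwise pass to a subsequence on which $D(s_j)$ is constant, and write $s_0=x_1\cdots x_m$. We may assume $s_0\not\le s_j$ for all $j\ge1$.

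For $j\ge1$ write $s_j=p_jt_j$, where $p_j=x_1\cdots x_r$ with $r<m$ as large as possible. Then $x_{r+1}\notin D(t_j)$, although $D(p_jx_{r+1})\subseteq D(s_0)=D(p_jt_j)$. So (2) forces $d(t_j)<d(s_j)$.

Infinitely many $j$ have the same $p_j$. By induction, two of these indices $j<k$ satisfy $t_j\le t_k$. Then $s_j\le s_k$. ∎

**Lemma 2.** *Let $s\in I_i^k$ with $d(s)=i$. If $D(a)\subseteq D(s)$ and $|a|<k$, then $s=as'$ with $s'\in I_i^{k-|a|}$. If $a$ is neutral, then also $D(s')=D(s)$.*

*Proof.* We use induction on $|a|$, the case $a=1$ being trivial. Write $a=xa'$ with $x\in X$, and $s=s_1s_2$ with $s_1\in I_i$ and $s_2\in I_i^{k-1}$. Counting gives $D(s_1)=D(s)$, so $x\le s_1$. Hence $s=xt$ with $t\in I_i^{k-1}$. Now $d(t)=i$, so $D(a')\subseteq D(t)$ by (2), and the induction hypothesis applies to $t$ and $a'$.

If $a$ is neutral, then $D(s')\subseteq D(s)$, and equality holds because $d(s')\ge i$. ∎

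## 3. Faces

A *face* is a set of the form
$$L(c)=\{a\in S: a\le c^k\text{ for some }k\},\qquad c\ne1.$$
For $S=\mathbb N^n$ these are the nonzero coordinate faces. Replacing $c$ by a power does not change $L(c)$.

**Lemma 3.** *Let $L$ be a face and $Y=L\cap X$. Then $L=\{a:D(a)\subseteq Y\}$, and $uL\subseteq L$ for every neutral $u\in L$.*

*Proof.* Let $L=L(c)$. The sets $D(c^k)$ increase to $Y$. After replacing $c$ by a power, they all equal $Y$, and $c^k\in I_{|Y|}^k$. Clearly $D(a)\subseteq Y$ for $a\in L$. Conversely, if $D(a)\subseteq Y$, then Lemma 2 gives $a\le c^k$ for $k>|a|$. If also $u\in L$ is neutral, two applications of Lemma 2 give $ua\le c^k$ for $k>|ua|$. ∎

So there are only finitely many faces. **Fix a finite set $E\subseteq S\setminus\{1\}$ of neutral elements such that every face is $L(e)$ for some $e\in E$.**

**Lemma 4.** *For every $N\ge1$, the set $F_N=S\setminus\bigcup_{e\in E}e^NS$ is finite.*

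*Proof.* The set $F_N$ is closed under left divisors. If it is infinite, König's lemma gives an infinite word $x_1x_2\cdots$ whose prefixes all represent elements of $F_N$.

For fixed $j$, the sets $D(x_j\cdots x_m)$ increase with $m$ to a set $Y_j$. Some $Y$ equals $Y_j$ for infinitely many $j$. Cut the word just before a sufficiently sparse sequence of these positions. This writes it as $bu_1u_2\cdots$, with nonempty blocks $u_j$ and
$$D(u_j\cdots u_k)=Y\qquad\text{for all }j\le k.$$

Put $u=u_1$. If $u^m\le u_1\cdots u_k$ for some $k$, then $D(u^m)\subseteq Y$. By Lemma 2, $u^m\le u_2\cdots u_l$ for large $l$, and so $u^{m+1}\le u_1\cdots u_l$. By induction, $bu^m\in F_N$ for all $m$.

By Lemma 1, $bu^k=vbu^j$ for some $j<k$ and some $v$, necessarily $v\ne1$. Then $v^mbu^j=bu^{j+m(k-j)}\in F_N$ for all $m$. Hence $L(v)\subseteq F_N$. But $L(v)=L(e)$ for some $e\in E$, and this face contains $e^N$, a contradiction. ∎

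## 4. The group of a face

Fix a face $L=L(c)$, let $Y=L\cap X$, and put
$$M=M_L=\{u\in S:uL\subseteq L\}.$$
This is a submonoid of $S$ contained in $L$. It contains $c$, and by Lemma 3 it contains $E\cap L$.

Call $t\in M$ *full* if $D(t)=Y$. Some power of $c$ is full. The full elements form an ideal of $M$, namely $M\cap I_{|Y|}$. By Lemma 3, $L(t)=L$ for every full $t$.

**Lemma 5.**

(a) *If $u\in M$, $w\in S$, and $uw\in M$ or $wu\in M$, then $w\in M$. Hence $M$ is a Dickson monoid.*

(b) *If $t$ is full and $b\in M$, then some power of $t$ lies in $bM\cap Mb$.*

*Proof.* (a) Let $a\in L$ and let $t$ be full. We must show that $wa\in L$. If $uw\in M$, then $D(uwa)\subseteq Y=D(ut)$, so $D(wa)\subseteq D(t)=Y$ by (2). If $wu\in M$, choose $k\ge1$ with $a\le(ut)^k$. Then $wa\le w(ut)^k\in M\subseteq L$. The last assertion now follows from Lemma 1.

(b) Since $b\in L(t)$, all large powers of $t$ lie in $bS$. For the other side, let $D'(s)=\{x\in X:s\in Sx\}$. Replace $t$ by a power so that $D'(t^k)=D'(t)$ for all $k\ge1$.

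The element $bt\in L(t)$ is a factor of a power of $t$, so $|D'(bt)|\le|D'(t)|$. As $D'(t)\subseteq D'(bt)$, we get $D'(bt)=D'(t)=D'(t^2)$. The mirror image of (2) gives $D'(b)\subseteq D'(t)$. By the mirror image of Lemma 2, all large powers of $t$ lie in $Sb$. On both sides the cofactors lie in $M$, by (a). ∎

For $u,v\in M$, write $u\sim v$ if $ua=va$ for some $a\in L$.

**Lemma 6.** *The relation $\sim$ is a congruence, and $H=M/{\sim}$ is a Dickson monoid. It embeds in a group $G$, and its length function extends to a homomorphism $G\to\mathbb Z$.*

*Proof.* For any full $t$, we have $u\sim v$ if and only if $ut^k=vt^k$ for all large $k$. So $\sim$ is an equivalence relation compatible with left multiplication. Let $w\in M$. If $u\sim v$, then $u(wt)^k=v(wt)^k$ for large $k$, so $uw\sim vw$. Conversely, $uw\sim vw$ implies $u\sim v$, since $wL\subseteq L$.

Thus $H$ is a right cancellative monoid. As $\sim$ preserves length, $H$ is Dickson. Call the images of full elements *full*. They form an ideal of $H$, and Lemma 5(b) holds in $H$.

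To prove left cancellation, suppose $au=av$ in $H$. Take a full $t$ and put $p=uta$ and $q=vta$. Then $p$ is full, $|p|=|q|>0$, and $pq=p^2$. Consider
$$W_k=\{w\in H:p^kw\text{ is a power of }p\},\qquad k\ge1.$$
These sets form an increasing chain of submonoids containing $p$ and $q$. Their union $W$ satisfies the hypothesis of (F): if $p^kw=p^l$ and $ww'\in W_k$, then $w'\in W_l$. So $W$ is finitely generated, and $W=W_k$ for some $k$.

By Lemma 5(b), $p^m=qp^kw$ for some $m$ and some $w\in H$. Since $qp^k$ and $p^m$ lie in $W$, so does $w$. Hence $p^kw$ is a power of $p$, and by length it is $p^{m-1}$. So $p\,p^{m-1}=q\,p^{m-1}$, and right cancellation gives $u=v$.

Finally, any two elements of $H$ have a common right multiple, by Lemma 5(b). Ore's theorem completes the proof. ∎

For all $u,g\in H$,
$$g^{-1}ug\ \text{ and }\ gug^{-1}\ \text{ have powers in }H.\tag{3}$$
Indeed, $u^kg\in u^jgH$ for some $j<k$, so $g^{-1}u^{k-j}g\in H$. The other case is symmetric.

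## 5. Commuting powers

We keep the notation of §4. Recall that two subgroups are *commensurable* if their intersection has finite index in both.

**Lemma 7.** *Let $u,g\in H$ and $u_j=g^{-j}ug^j$. Suppose there are finitely many finitely generated abelian subgroups of $G$ such that each $u_j$, $j\ge0$, has a power in one of them. Then a power of $u$ commutes with a power of $g$.*

*Proof.* Let $\sigma(h)=g^{-1}hg$. A *cover* is a finite family of free abelian subgroups of finite rank such that each $u_j$, $j\ge0$, has a power in one of them. Covers exist, by passing to subgroups of finite index in the given groups.

Choose a cover $U_1,\dots,U_p$ whose largest rank $r$ is minimal and which, subject to this, has the fewest members of rank $r$. Let $U$ be a member of rank $r$. It cannot be omitted, so it contains a power $w$ of some $u_j$. By (3) we may take $w\in U\cap H$.

For each $k\ge0$, replacing $U$ by the $p$ groups $U\cap\sigma^{-k}(U_l)$ gives another cover, because $\sigma^k(u_i)=u_{i+k}$. By minimality one of these groups has rank $r$. Thus $\sigma^k(U)$ is commensurable with some $U_l$. Two values of $k$ give the same $l$, so some power $\tau$ of $\sigma$ has $\tau(U)$ commensurable with $U$.

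Consequently there is a linear automorphism $\Phi$ of $U\otimes\mathbb R$ that agrees with $\tau$ on a subgroup of finite index in $U$. It preserves the linear extension $\ell$ of the length function. Let $C$ be the convex cone generated by $U\cap H$. By (3), both $\Phi$ and $\Phi^{-1}$ map $U\cap H$ into $C$. Hence $\Phi(C)=C$.

By (F), the monoid $U\cap H$ is generated by finitely many elements of positive length. So
$$P=\{v\in C:\ell(v)=1\}$$
is the convex hull of a finite set, and $\Phi$ permutes its vertices. Some power $\Phi^m$ fixes every vertex, and therefore fixes $C$ pointwise.

Since $\Phi^m$ agrees with $\tau^m$ on a subgroup of finite index in $U$, it follows that $\tau^m$ fixes a power of $w$. So a power of $g$ commutes with a power of $u_j$, and hence with a power of $u$. ∎

**Proposition 8.** *For every face $L$, the group $G$ has an abelian subgroup that contains a power of each element of $H$.*

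*Proof.* There are finitely many faces, so we may assume the result for all faces $L'\subsetneq L$. Call $u\in H$ a *boundary element* if no power of $u$ is full.

*Step 1. There are finitely many finitely generated abelian subgroups of $G$ such that each boundary element has a power in one of them.*

For each face $L'\subsetneq L$, let $A_{L'}\subseteq M_{L'}$ be the preimage of the abelian group given by induction. If $v,w\in A_{L'}\cap M$, then $vwa=wva$ for some $a\in L'\subseteq L$. So the image of $A_{L'}\cap M$ generates an abelian subgroup $U_{L'}$ of $G$. This group is generated by $U_{L'}\cap H$, so it is finitely generated by (F).

If $u\in M\setminus\{1\}$ represents a boundary element, then $L'=L(u)\subsetneq L$ and $u\in M_{L'}$. Hence $u$ has a power in $A_{L'}\cap M$. So the groups $U_{L'}$, together with the trivial group, suffice.

*Step 2. If $u$ is a boundary element and $g\in H$, then a power of $u$ commutes with a power of $g$.*

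Let $b\in H$. By (3), $v=b^{-1}u^kb\in H$ for some $k\ge1$. We claim that $v$ is a boundary element. Otherwise, replacing $k$ by a multiple, we may assume that $v$ is full. Lemma 5(b) gives $v^m=hb$ with $h\in H$. Then
$$u^{k(m+1)}=bv^{m+1}b^{-1}=bvh$$
is full, a contradiction. Now take $b=g^j$ for $j\ge0$, and apply Step 1 and Lemma 7.

*Step 3. Conclusion.*

Fix a full $t\in H$. By Step 2, there is a commutative submonoid $A\subseteq H$ containing a power of $t$ and a power of each boundary element in the image of the finite set $E\cap L$. Put $J=(A\setminus\{1\})H$.

The image of every $e\in E\cap L$ has a power in $J$. For boundary elements this is clear. Any other element has a full power, so by Lemma 5(b) it has a power in $t^kH$, where $k\ge1$ is chosen with $t^k\in A$. Choose $N$ so that the image of $e^N$ lies in $J$ for all $e\in E\cap L$.

If $s\in M\setminus F_N$, then $s=e^Ns'$ for some $e\in E$. Here $e\in E\cap L\subseteq M$, so $s'\in M$ by Lemma 5(a). Thus the image of $s$ lies in $J$. By Lemma 4, the set $F=H\setminus J$ is finite. Induction on length gives $H=AF$.

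Now let $u\in H$. There are $j<k$ with $u^j=af$ and $u^k=a'f$, for the same $f\in F$ and some $a,a'\in A$. So $u^{k-j}=a'a^{-1}$ lies in the abelian group generated by $A$. ∎

## 6. Proof of Theorem B

Let $e,f\in E$ and $L=L(ef)$. Since $e$ is neutral, $D(e)\cup D(f)\subseteq D(ef)$. So $e,f\in M_L$ by Lemma 3. By Proposition 8, their images in $M_L/{\sim}$ have commuting powers. As $E$ is finite, we can choose first $N$ and then $m$ so that
$$e^Nf^N(ef)^m=f^Ne^N(ef)^m\qquad\text{for all }e,f\in E.\tag{4}$$

Let $R=K[S]$, and let $\mathfrak a_i$ be the linear span of $I_i$. Let $\mathfrak c$ be the ideal generated by the elements $e^Nf^N-f^Ne^N$ with $e,f\in E$. Fix $k$ greater than all the numbers $m|ef|$. We claim that
$$\mathfrak c\,\mathfrak a_i^k\subseteq\mathfrak a_{i+1}\qquad(1\le i\le n).\tag{5}$$

Since $\mathfrak a_i^k$ is an ideal, it suffices to show that $e^Nf^Ns-f^Ne^Ns\in\mathfrak a_{i+1}$ for $s\in I_i^k$. By neutrality, both $D(e^Nf^Ns)$ and $D(f^Ne^Ns)$ contain $D(e)\cup D(f)\cup D(s)$. If this union has more than $i$ elements, both terms lie in $I_{i+1}$. Otherwise $d(s)=i$ and $D(e)\cup D(f)\subseteq D(s)$. Applying Lemma 2 alternately to $e$ and $f$, a total of $2m$ times, gives $(ef)^m\le s$. The two terms are then equal by (4). This proves (5).

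Call an ideal $\mathfrak a$ of $R$ *good* if $R/\mathfrak a$ is left noetherian and PI. An ideal containing a good ideal is good. We need two further facts.

1. *The ideal $\mathfrak c$ is good.* The images of the $e^N$, $e\in E$, generate a commutative noetherian subalgebra $B$ of $R/\mathfrak c$. By induction on length, the finite set $F_N$ generates $R/\mathfrak c$ as a left $B$-module. So $R/\mathfrak c$ is left noetherian and PI.

2. *If $\mathfrak a$ and $\mathfrak b$ are good and $\mathfrak b$ is finitely generated as a left ideal, then $\mathfrak{ab}$ is good.* The left $R/\mathfrak a$-module $\mathfrak b/\mathfrak{ab}$ is finitely generated, hence noetherian. So $R/\mathfrak{ab}$ is left noetherian. The product of an identity of $R/\mathfrak a$ and an identity of $R/\mathfrak b$ is an identity of $R/\mathfrak{ab}$.

By Lemma 1, every power of $\mathfrak a_i$ is finitely generated as a left ideal. The ideal $\mathfrak a_1$ is good, since $R/\mathfrak a_1=K$. If $\mathfrak a_i$ is good, then so are $\mathfrak a_i^k$ and $\mathfrak c\,\mathfrak a_i^k$, and hence so is $\mathfrak a_{i+1}$ by (5). Therefore $\mathfrak a_{n+1}=0$ is good.

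Thus $R$ is left noetherian and PI. By symmetry it is also right noetherian. This proves Theorem B, and with it Theorem A. ∎

**Remark.** The bound $\operatorname{GKdim}K[S]\le n$ of [GJO, Theorem 4.5] was not needed, but it also follows from (1). Put $\pi(x)=\lambda_x^{-1}(x)$. If $s=xt$ and $d(t)=d(s)$, then $\lambda_xD(t)=D(s)$ contains $x$, so $\pi(x)\le t$. Hence every $s\ne1$ has the form $x\,\pi(x)\cdots\pi^j(x)\,t$ with $j\ge0$ and $d(t)<d(s)$. By induction on $i$, at most $(nm+1)^i$ elements satisfy $|s|\le m$ and $d(s)\le i$. Take $i=n$.
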